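# There is no composition theorem for Lipschitz summing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farmer and Johnson asked whether Pietsch's composition theorem holds for Lipschitz summing maps. We show that it fails for all exponents, whatever constant is allowed. The composition of a Lipschitz $r$-summing map with a Lipschitz $s$-summing map is always Lipschitz $p$-summing if and only if $p\ge\min\{r,s\}$. Either factor in the counterexample may be taken linear, and using more factors does not help. We also show that, between any two infinite-dimensional Banach spaces, the classes of Lipschitz $p$-summing maps are all distinct.

## 1. Introduction

All normed spaces are real. A *test* in a metric space $X$ is a finite family of pairs $(x_i,y_i)$ with weights $w_i\ge0$. Given a test, a map $T$ from $X$ to a metric space, and $1\le p<\infty$, put
$$
[T]_p=\Big(\sum_i w_i\,d(Tx_i,Ty_i)^p\Big)^{1/p},\qquad
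\omega_p=\sup\{[h]_p:\ h:X\to\mathbb R,\ \operatorname{Lip}h\le1\}.
$$
The *Lipschitz $p$-summing norm* $\pi_p^L(T)$ of Farmer and Johnson [FJ] is the least $C\in[0,\infty]$ such that $[T]_p\le C\omega_p$ for every test. We set $\pi^L_\infty=\operatorname{Lip}$, and write $\Pi_p^L(X,Y)$ for the class of maps $X\to Y$ of finite norm. The usual $p$-summing norm of a linear operator is denoted by $\pi_p$.

Pietsch's composition theorem ([P], [DJT, 2.22]) states that linear operators satisfy
$$
\pi_p(TS)\le\pi_r(T)\,\pi_s(S),\qquad \frac1p=\min\Big\{1,\frac1r+\frac1s\Big\}.
$$
For example, a product of two $2$-summing operators is $1$-summing. Problem 1 of [FJ] asks whether there is a composition formula for Lipschitz summing maps.

### Previous results

Chávez-Domínguez [CD] introduced Lipschitz $(r,p)$-mixing maps as a framework for composition results. Salah [Sa] gave a sufficient condition for a composition formula. He also gave a counterexample to the formula as stated in [FJ], that is, with constant $1$.

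The failure of the constant $1$ does not decide whether the formula holds with a larger constant, or whether composition improves summability at all. To my knowledge, these questions were open for all $1<r,s<\infty$, including $r=s=2$.

Pellegrino and Teixeira [PT] recently answered Problems 2, 4 and 5 of [FJ] negatively. For $V=\ell_1$ and for infinite-dimensional $V=C(K)$, they construct Lipschitz maps from $V$ into any infinite-dimensional Banach space that are not Lipschitz $p$-summing for any finite $p$. For these $V$ they also show that $\pi_p(u)$ is the maximum of $\pi_p^L(uS)$ over $1$-Lipschitz maps $S$ defined on $V$, and they prove versions for nonlinear $u$. These formulas impose no summability on $S$, so they do not bear on Problem 1.

### New results

**Theorem 1.** *Let $1\le p,r,s<\infty$. The implication*
$$
\pi_s^L(S)<\infty,\quad \pi_r^L(T)<\infty\quad\Longrightarrow\quad\pi_p^L(TS)<\infty
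$$
*holds in general if and only if $p\ge\min\{r,s\}$. For $r,s>1$, a single pair of maps between Banach spaces violates it for all $p<\min\{r,s\}$. The pair can be chosen in each of the following ways.*

- *(a) $T$ is linear, and the domain of $S$ is any prescribed infinite-dimensional Banach space.*
- *(b) $S$ is linear.*
- *(c) If $r=s=2$, both $S$ and $T$ map $\ell_2$ into $\ell_2$.*

By (b) and Pietsch's theorem, a linear $(r,p)$-mixing operator need not be Lipschitz $(r,p)$-mixing. Theorem 1 follows from an exact statement.

**Theorem 2.** *Let $V$ be an infinite-dimensional Banach space, $E$ a separable Banach space, and $1<s\le\infty$. There is a map $S:V\to E$ with $\pi_s^L(S)\le1$ such that*
$$
\pi_p^L(uS)=\pi_p(u)
$$
*for every $1\le p<s$ and every bounded linear operator $u$ defined on $E$. Infinite values are allowed.*

**Corollary 3.** *For all infinite-dimensional Banach spaces $V,E$ and all $1<s\le\infty$,*
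$$
\bigcup_{1\le p<s}\Pi_p^L(V,E)\ \subsetneq\ \Pi_s^L(V,E).
$$

The cases with $s=\infty$ and $V=\ell_1$ or $C(K)$ are in [PT]. Corollary 3 rules out every coincidence $\Pi_p^L(V,E)=\Pi_s^L(V,E)$ with $p\ne s$ in infinite dimensions. For instance, a Lipschitz $2$-summing map $\ell_2\to\ell_2$ need not be Lipschitz $1$-summing, although the corresponding linear classes are equal.

**Theorem 4.** *For every $1<s<\infty$ there are a countable metric space $X$ and a Lipschitz $s$-summing map $T:X\to X$ such that no iterate of $T$ is Lipschitz $p$-summing for any $p<s$.*

### Method

Our argument has a parallel in the idea of Fernández-Unzueta [FU] of moving a Pietsch domination from one space to another. One extends the scalar Lipschitz functions to an ambient normed space. Then, as in [FJ, Theorem 2], one translates, rescales and differentiates them. We take similar steps, but use no result of [FU].

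We place many translated copies of a finite set $M$ in $\ell_\infty^m$, at $K$ widely separated scales. The gradient of a $1$-Lipschitz function on $\ell_\infty^m$ has $\ell_1$-norm at most one, and the $K$ scales must share this budget. (The same fact underlies Austin's junta theorem [A].) Consequently a domination on $\ell_\infty^m$ transfers to $M$ with an error of order $\delta^{-1}K^{-1/p}$, where $\delta$ is a free parameter. The map we build has $s$-summing norm $1+O(\delta K^{1/s})$. When $p<s$, both errors can be made small.

Replacing points by fibers on which scalar functions are nearly constant is also a theme of [PT], where it is done using expanders and concentration of measure. Our fibers are long wires. Scalar functions are nearly constant on them in $L_p$-average but not in $L_s$-average, and this is what separates the two exponents.

## 2. Standard facts

By McShane's theorem [M], a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. Hence $\omega_p$ depends only on the finite metric space formed by the points of the test, and the supremum defining it is attained. We also use the following facts.

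**(F1)** We have $\pi_p^L(ATB)\le\operatorname{Lip}(A)\,\pi_p^L(T)\operatorname{Lip}(B)$, and $\pi_p^L(T)$ is the supremum of $\pi_p^L(T|_M)$ over finite sets $M$. If $T$ is Lipschitz, an increasing sequence of finite sets with dense union suffices. These statements follow from the definition and McShane's theorem.

**(F2)** [FJ, Theorem 1] Let $B$ be the set of $1$-Lipschitz functions on $X$ vanishing at a base point, which is compact under pointwise convergence. For $p<\infty$, we have $\pi_p^L(T)\le C$ if and only if some probability measure $\mu$ on $B$ satisfies
$$
d(Tx,Ty)^p\le C^p\int_B|h(x)-h(y)|^p\,d\mu(h)\qquad(x,y\in X).
$$
In particular, $\operatorname{Lip}\le\pi_s^L\le\pi_p^L$ for $p\le s$.

**(F3)** [FJ, Theorem 2] If $u$ is a bounded linear operator, then $\pi_p^L(u)=\pi_p(u)$.

**(F4)** An infinite-dimensional Banach space contains $(1+\varepsilon)$-isomorphic copies of $\ell_2^m$ for all $m$ and $\varepsilon>0$ (Dvoretzky). Its identity is not $p$-summing for any finite $p$ (Dvoretzky–Rogers). See [DJT, Chapters 19 and 2].

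**(F5)** $\pi_s^L(\mathrm{id}_{\ell_\infty^m})\le m^{1/s}$. This holds because $\|x\|_\infty\le\|x\|_s$ and the coordinate functions are $1$-Lipschitz.

## 3. One scale

**Lemma 5.** *Let $M$ be a finite subset of a normed space $W$, with $|M|\ge2$, and let $\varepsilon>0$. There are $d\in\mathbb N$ and $L>0$ with the following property. For every $\delta\in(0,1]$ there exist*

- *a bounded map $G:\mathbb R^d\to W$ and a bounded $1$-Lipschitz function $t:\ell_\infty^d\to\mathbb R$,*
- *a compact set $\Omega\subset\mathbb R^d$, a probability measure $\nu$ on $\Omega$, and points $z^a\in\Omega$ for $a\in M$,*

*such that:*

**(W1)** *$\|G(z)-G(z')\|\le|t(z)-t(z')|+\delta\|z-z'\|_\infty$ for all $z,z'$.*

**(W2)** *$G(z^a)=a$, and $G$ and $t$ are locally constant on an open neighbourhood of $\Omega$.*

**(W3)** *If $g\in C^1(\mathbb R^d)$ and $\|\nabla g\|_2\le1$ everywhere, then for $a,b\in M$,*
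$$
|g(z^a)-g(z^b)|\le\Big(1+\varepsilon+\frac L\delta\int_\Omega\|\nabla g\|_2\,d\nu\Big)\|a-b\|.
$$

It is essential that $d$ and $L$ do not depend on $\delta$.

**Proof.** *The graph.* For $\ell>0$ and distinct $a,b\in M$, let $n_{ab}$ be the least even integer that is at least $\|a-b\|/\ell$. Fix $\ell$ so small that
$$
n_{ab}(\ell+2\ell^2)\le(1+\varepsilon)\|a-b\|\qquad(a\ne b).\tag{1}
$$
In the complete graph on $M$, replace each edge $ab$ by a path with $n_{ab}$ edges. The resulting graph is bipartite, with vertex set $\Gamma=\Gamma_0\sqcup\Gamma_1$ and $M\subset\Gamma_0$. Let $\phi:\Gamma\to W$ send the vertices of each path to equally spaced points of the segment $[a,b]$. Thus $\phi(a)=a$ on $M$, and $\|\phi(v)-\phi(w)\|\le\ell$ for adjacent $v,w$.

*Two auxiliary maps.* In $\mathbb R^\Gamma$, with unit vectors $e_v$, consider the stars
$$
Y_v=\bigcup_{w\sim v}\Big[e_v,\frac{e_v+e_w}{2}\Big].
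$$
Stars of distinct nonadjacent vertices are disjoint. Choose bounded open sets $U_v\supset Y_v$ whose closures have the same property. The graph has no triangles, so no point lies in three of these closures. Hence the compact sets $\overline U_v\cap\overline U_w$, indexed by the edges $vw$, are pairwise disjoint.

Using smooth bump functions with disjoint supports, choose a smooth, compactly supported $D:\mathbb R^\Gamma\to\operatorname{span}M$ with $\|D\|\le1$ and
$$
D=\frac{\phi(w)-\phi(v)}{\ell}\quad\text{on }U_v\cap U_w\qquad(v\in\Gamma_0,\ w\in\Gamma_1,\ v\sim w).
$$
On $U=\bigcup_vU_v$ define
$$
A_0=\phi(v)\ \text{ on }U_v\quad(v\in\Gamma_0),\qquad
A_0=\phi(w)-\ell D\ \text{ on }U_w\quad(w\in\Gamma_1).
$$
These definitions agree on overlaps, so $A_0$ is smooth. Multiply it by a function in $C_c^\infty(U)$ that equals $1$ near $\bigcup_vY_v$. This gives a smooth, compactly supported map $A$ on $\mathbb R^\Gamma$. Put $C=1+\operatorname{Lip}A+\ell\operatorname{Lip}D$, with Lipschitz constants taken for the sup norm.

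Let $e$ be the number of edges and $\gamma$ the least distance between distinct points of $M$. Set $d=|\Gamma|+1$ and $L=\sqrt2\,eC/\gamma$.

*The construction.* Given $\delta$, put $\sigma=\delta/C$. For $z=(y,\tau)\in\mathbb R^\Gamma\times\mathbb R$ define
$$
t(z)=\min\{\ell,\max\{0,\tau\}\},\qquad G(z)=A(\sigma y)+t(z)D(\sigma y).
$$
Since $\|D\|\le1$ and $0\le t\le\ell$, property (W1) holds.

Let $\tau_v=-\ell^2$ for $v\in\Gamma_0$ and $\tau_v=\ell+\ell^2$ for $v\in\Gamma_1$. Define the *wires* and the marked points by
$$
\Omega_v=(\sigma^{-1}Y_v)\times\{\tau_v\},\qquad
\Omega=\bigcup_v\Omega_v,\qquad z^a=(\sigma^{-1}e_a,\tau_a).
$$
Near $\Omega_v$ we have $t=0$ if $v\in\Gamma_0$, and $t=\ell$ if $v\in\Gamma_1$. In both cases $G=\phi(v)$ there. This proves (W2).

The total Euclidean length of $\Omega$ is $\sqrt2\,e/\sigma=L\gamma/\delta$. Let $\nu$ be normalized length measure on $\Omega$.

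For $a\ne b$, follow the path that replaced the edge $ab$. It gives a polygonal curve from $z^a$ to $z^b$ that runs along the successive wires and passes from each to the next by a vertical segment of length $\ell+2\ell^2$. There are $n_{ab}$ vertical segments, and no segment of $\Omega$ is used twice. Therefore
$$
|g(z^a)-g(z^b)|\le n_{ab}(\ell+2\ell^2)+\frac{L\gamma}{\delta}\int_\Omega\|\nabla g\|_2\,d\nu .
$$
Now (1) gives (W3). ∎

## 4. Many scales

For $N\subset\mathbb R^m$, let $N_\infty$ and $N_2$ denote $N$ with the sup metric and the Euclidean metric, respectively.

**Proposition 6.** *Let $W,M,\varepsilon,d,L$ be as in Lemma 5. Let $\delta\in(0,1]$, $K\in\mathbb N$ and $\eta>0$, and put $m=dK$. There are a finite set $N\subset\mathbb R^m$, a $(1+\eta)$-Lipschitz function $H:\ell_\infty^m\to\mathbb R$, and a rule $f\mapsto f^\sharp$ with the following properties.*

*The rule assigns a map $f^\sharp:\ell_\infty^m\to F$ to each Lipschitz map $f:W\to F$ with $f(0)=0$, where $F$ is any normed space. It satisfies $(uf)^\sharp=uf^\sharp$ for bounded linear $u$.*

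*For all $x,y\in\mathbb R^m$ there are $c\ge0$ and $\xi,\zeta\in W$, independent of $f$, such that*
$$
\big\|f^\sharp(x)-f^\sharp(y)-c\,(f(\xi)-f(\zeta))\big\|\le\eta\operatorname{Lip}(f)\,\|x-y\|_\infty,\tag{2}
$$
$$
c\,\|\xi-\zeta\|\le|H(x)-H(y)|+(\delta+\eta)\|x-y\|_\infty.\tag{3}
$$

*For all $1\le p<\infty$,*
$$
\pi_p^L(f|_M)\le\big(1+2\varepsilon+L\delta^{-1}K^{-1/p}\big)\,\pi_p^L(f^\sharp|_{N_\infty}),\tag{4}
$$
$$
\pi_p^L(f|_M)\le\big(1+2\varepsilon+L\delta^{-1}K^{-1/\max\{p,2\}}\big)\,\pi_p^L(f^\sharp|_{N_2}).\tag{5}
$$

**Proof.** *Definition of the rule.* Take $G,t,\Omega,\nu,z^a$ from Lemma 5. Choose $\rho>0$ such that the closed $2\rho$-neighbourhood of $\Omega$ in $\ell_\infty^d$ lies in the open set of (W2). Put
$$
\chi(z)=\max\{0,\,1-\operatorname{dist}_\infty(z,\Omega)/\rho\}.
$$
Since balls are connected,
$$
\chi(z)>0,\quad \|z-z'\|_\infty\le\rho\quad\Longrightarrow\quad G(z)=G(z'),\quad t(z)=t(z').\tag{6}
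$$
Choose $\lambda\in(0,\frac12]$ with
$$
(2K+4)\lambda\rho^{-1}\max\{\|G\|_\infty,\|t\|_\infty\}\le\eta.
$$
Write $x=(x_1,\dots,x_K)\in(\mathbb R^d)^K$. For $g=t$ or $g=f\circ G$, define
$$
\widetilde g(x)=\sum_{j=1}^K\lambda^j\chi_j(x)\,g(\lambda^{-j}x_j),\qquad
\chi_j(x)=\prod_{i<j}\chi(\lambda^{-i}x_i).
$$
Set $H=\widetilde t$ and $f^\sharp=\widetilde{f\circ G}$. Clearly $(uf)^\sharp=uf^\sharp$.

*Proof of (2) and (3).* Fix $x,y$, and put $z_j=\lambda^{-j}x_j$ and $z_j'=\lambda^{-j}y_j$. Let $k$ be the first index for which $\chi(z_k)=0$ or $\|z_k-z_k'\|_\infty>\rho$. If there is none, let $k=K$. We have
$$
\widetilde g(x)-\widetilde g(y)=\sum_j\lambda^j\chi_j(x)\big(g(z_j)-g(z_j')\big)+\sum_j\lambda^j\big(\chi_j(x)-\chi_j(y)\big)g(z_j').
$$
Since $\operatorname{Lip}\chi_j\le2\rho^{-1}\lambda^{1-j}$, the second sum has norm at most $2K\lambda\rho^{-1}\|g\|_\infty\|x-y\|_\infty$.

In the first sum, the terms with $j<k$ vanish by (6). Suppose $k<K$. The terms with $j>k$ vanish if $\chi(z_k)=0$. Otherwise $\|x-y\|_\infty>\rho\lambda^k$, and their total norm is at most
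$$
4\lambda^{k+1}\|g\|_\infty\le4\lambda\rho^{-1}\|g\|_\infty\|x-y\|_\infty.
$$
With $c=\lambda^k\chi_k(x)$, we conclude that
$$
\big\|\widetilde g(x)-\widetilde g(y)-c\,(g(z_k)-g(z_k'))\big\|\le(2K+4)\lambda\rho^{-1}\|g\|_\infty\|x-y\|_\infty.\tag{7}
$$

Put $\xi=G(z_k)$ and $\zeta=G(z_k')$. Since $\|f\circ G\|_\infty\le\operatorname{Lip}(f)\|G\|_\infty$, inequality (7) gives (2). Also $c\|z_k-z_k'\|_\infty\le\|x-y\|_\infty$. Hence (7) with $g=t$ gives $\operatorname{Lip}H\le1+\eta$, and together with (W1) it gives (3).

*Copies of $M$.* For $1\le k\le K$ and $\mathbf z=(z_1,\dots,z_K)\in\Omega^K$, define $J_{k,\mathbf z}:M\to\mathbb R^m$ by
$$
J_{k,\mathbf z}(a)=(\lambda z_1,\dots,\lambda^{k-1}z_{k-1},\ \lambda^kz^a,\ \lambda^{k+1}z_{k+1},\dots,\lambda^Kz_K).
$$
Because $\chi=1$ on $\Omega$ and $G(z^a)=a$,
$$
f^\sharp(J_{k,\mathbf z}a)-f^\sharp(J_{k,\mathbf z}b)=\lambda^k\big(f(a)-f(b)\big).\tag{8}
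$$

*Scalar functions on a random copy.* Let $h:\mathbb R^m\to\mathbb R$ be $1$-Lipschitz for the sup norm or for the Euclidean norm. Put $q=p$ in the first case and $q=\max\{p,2\}$ in the second. In both cases $h$ is $1$-Lipschitz for the Euclidean norm.

Let $\Lambda_h(k,\mathbf z)$ be the Lipschitz constant on $M$ of $\lambda^{-k}h\circ J_{k,\mathbf z}$. Choose $k$ uniformly and, independently, $\mathbf z$ with law $\nu^{\otimes K}$. We claim that
$$
(\mathbb E\Lambda_h^p)^{1/p}\le1+\varepsilon+L\delta^{-1}K^{-1/q}.\tag{9}
$$
Mollification approximates $h$ uniformly without increasing its Lipschitz constant, so we may assume $h\in C^1$. Let $\nabla_kh$ be the gradient in the $k$th block of variables, and put
$$
\beta_k(\mathbf z)=\|\nabla_kh(\lambda z_1,\dots,\lambda^Kz_K)\|_2.
$$
Apply (W3) to $\lambda^{-k}h(\lambda z_1,\dots,\lambda^Kz_K)$, regarded as a function of $z_k$. This gives
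$$
\Lambda_h(k,\mathbf z)\le1+\varepsilon+L\delta^{-1}\int_\Omega\beta_k(\mathbf z)\,d\nu(z_k).
$$
In the sup norm case, $\sum_k\beta_k\le\|\nabla h\|_1\le1$. In the Euclidean case, $\sum_k\beta_k^2\le1$. In both cases
$$
\Big(\frac1K\sum_k\beta_k^p\Big)^{1/p}\le K^{-1/q}
$$
at every point. The inequalities of Minkowski and Jensen now give (9).

*Discretization.* Let $\gamma$ be the least distance between distinct points of $M$. Fix a finite set $\Omega'\subset\Omega$ and a Borel map $\Omega\to\Omega'$ that moves points by at most $\varepsilon\gamma\lambda^K/(2K)$ in the Euclidean norm. Applying this map to each $z_j$ changes $\Lambda_h(k,\mathbf z)$ by at most $\varepsilon$.

We obtain a finitely supported law for $(k,\mathbf z)$, independent of $h$ and $p$, for which (9) holds with $2\varepsilon$ in place of $\varepsilon$. Let $N$ be the union of the sets $J_{k,\mathbf z}(M)$ over its support.

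*Proof of (4) and (5).* Take a test $(a_i,b_i,w_i)$ in $M$, with scalar supremum $\omega_p$. Form the test in $N$ consisting of all pairs $(J_{k,\mathbf z}a_i,J_{k,\mathbf z}b_i)$, with weights $w_i\lambda^{-kp}\,\mathbb P(k,\mathbf z)$.

By (8), the value of $[f^\sharp]_p$ on the new test equals the value of $[f]_p$ on the old one. Every $1$-Lipschitz function on $N_\infty$ or $N_2$ extends to a function $h$ as above, and
$$
[h]_p^p=\mathbb E\sum_iw_i\big|\lambda^{-k}h(J_{k,\mathbf z}a_i)-\lambda^{-k}h(J_{k,\mathbf z}b_i)\big|^p\le(\mathbb E\Lambda_h^p)\,\omega_p^p.
$$
This proves (4) and (5). ∎

We need two upper estimates. The first follows from (2), (3), Minkowski's inequality and (F5):
$$
\pi_s^L(f^\sharp)\le\big(1+\eta+(\delta+2\eta)m^{1/s}\big)\operatorname{Lip}f\qquad(1\le s\le\infty).\tag{10}
$$
The second says that the rule preserves summing inequalities.

**Lemma 7.** *Let $s<\infty$. Let $f_0,f_1$ be $1$-Lipschitz maps from $W$ to normed spaces, both vanishing at $0$. Suppose $f_1=Tf_0$, where $T$ is defined on $f_0(W)$ and $\pi_s^L(T)\le1$. Then every test in $\ell_\infty^m$ satisfies*
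$$
[f_1^\sharp]_s\le\sup_h\,[h]_s+2\eta\,[\mathrm{id}_{\ell_\infty^m}]_s,
$$
*where $h$ ranges over the real functions such that*
$$
|h(x)-h(y)|\le\|f_0^\sharp(x)-f_0^\sharp(y)\|+2\eta\|x-y\|_\infty\qquad(x,y\in\mathbb R^m).\tag{11}
$$

**Proof.** Let $c_i,\xi_i,\zeta_i$ correspond to the $i$th pair of the test as in (2). Apply the summing inequality for $T$ to the pairs $(f_0\xi_i,f_0\zeta_i)$ with weights $w_ic_i^s$. It yields a $1$-Lipschitz function $g$ on $f_0(W)$, with $g(0)=0$, such that
$$
\sum_iw_ic_i^s\|f_1\xi_i-f_1\zeta_i\|^s\le\sum_iw_ic_i^s|gf_0\xi_i-gf_0\zeta_i|^s.
$$
Take $h=(gf_0)^\sharp$. Inequality (2) for $f_1$ and $gf_0$ gives $[f_1^\sharp]_s\le[h]_s+2\eta[\mathrm{id}]_s$. Inequality (2) for $gf_0$ and $f_0$ gives (11). ∎

**Corollary 8.** *Let $M$ be a finite subset of a normed space $W$, with $|M|\ge2$. Let $1\le p<s\le\infty$ and $\varepsilon>0$. The parameters in Proposition 6 can be chosen so that, for all $f$ and all $1\le q\le p$,*
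$$
\pi_s^L(f^\sharp)\le(1+\varepsilon)\operatorname{Lip}f,\qquad
\pi_q^L(f|_M)\le(1+\varepsilon)\,\pi_q^L(f^\sharp|_{N_\infty}).\tag{I}
$$
*Alternatively, they can be chosen so that, for all such $f$ and $q$,*
$$
\pi_s^L(f^\sharp)\le(1+\varepsilon)\,\pi_s^L(f),\qquad
\pi_q^L(f|_M)\le(1+\varepsilon)\,\pi_q^L(f^\sharp|_{N_2}).\tag{II}
$$
*In both cases $\eta$ is chosen after $m$ and may be arbitrarily small.*

**Proof.** Apply Lemma 5 with $\varepsilon/4$. This fixes $d$ and $L$. The constants in (4) and (5) are nondecreasing in the exponent, so it suffices to bound them at $p$.

For (I), fix $\alpha$ with $1/s<\alpha<1/p$, and put $\delta=K^{-\alpha}$. As $K\to\infty$,
$$
\delta m^{1/s}=d^{1/s}K^{1/s-\alpha}\to0,\qquad L\delta^{-1}K^{-1/p}=LK^{\alpha-1/p}\to0.
$$
Take $K$ large and then $\eta$ small, and use (10) and (4).

For (II), we have
$$
\pi_s^L(f^\sharp)\le(1+\delta+5\eta+2\eta m)\,\pi_s^L(f).
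$$
For $s=\infty$ this follows from (10). For $s<\infty$, normalize $\pi_s^L(f)=1$ and apply Lemma 7 with $f_0=\mathrm{id}_W$ and $f_1=f$. By (10), the functions in (11) are $(1+\delta+5\eta)$-Lipschitz, and (F5) bounds the remaining term. Now take $\delta$ small, then $K$ large, then $\eta$ small, and use (5). ∎

## 5. Proof of Theorem 2

Assume $E\ne\{0\}$. Choose increasing finite sets $M_n\subset E$ with $|M_n|\ge2$ and dense union. Choose exponents $1\le p_n<s$ increasing to $s$.

**Step 1: finite-dimensional pieces.** Fix $n$, and use Corollary 8 with $p=p_n$ and $\varepsilon=1/n$.

First apply (I) to $M_n\subset E$, and put $R'=\mathrm{id}_E^\sharp-\mathrm{id}_E^\sharp(0)$. This gives a map $R':\ell_\infty^{m'}\to E$ and a finite set $N'\subset\ell_\infty^{m'}$. Next apply (II) to $N'\subset\ell_\infty^{m'}$, and put $R''=(R')^\sharp$, with associated finite set $N''$.

Both rules commute with linear operators. Hence, for all bounded linear $u$ on $E$ and all $p\le p_n$,
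$$
\pi_s^L(R'')\le(1+\tfrac1n)^2,\qquad
\pi_p^L(u|_{M_n})\le(1+\tfrac1n)^2\,\pi_p^L(uR''|_{N''_2}).
$$

Subtract $R''(0)$ and divide by $(1+1/n)^2$. Replacing a map $R$ by $x\mapsto\tau R(x/\tau)$ and $N''$ by $\tau N''$ does not change the summing norms. We therefore obtain $R_n:\ell_\infty^{m_n}\to E$ and a finite subset $Z_n$ of the ball of radius $1/4$ about $0$ in $\ell_2^{m_n}$ such that
$$
R_n(0)=0,\qquad\pi_s^L(R_n)\le1,\qquad
\pi_p^L(u|_{M_n})\le(1+\tfrac1n)^4\,\pi_p^L(uR_n|_{Z_n})\quad(p\le p_n).\tag{12}
$$
Here $Z_n$ carries the Euclidean metric.

**Step 2: placing the pieces in $V$.** By (F4), there are linear maps $I_n:\mathbb R^{m_n}\to V$ with
$$
\|z\|_2\le\|I_nz\|\le(1+\tfrac1n)\|z\|_2.
$$
Applying Hahn–Banach to each coordinate gives linear contractions $P_n:V\to\ell_\infty^{m_n}$ with $P_nI_n=\mathrm{id}$.

Choose $o_n\in V$ with $\|o_n\|=10n$, and let $B_n$ be the closed unit ball about $o_n$. Put $r_n(x)=\max\{0,1-\|x-o_n\|\}$. Define $Q_n(x)\in\ell_\infty^{m_n}$ by truncating each coordinate of $P_n(x-o_n)$ to the interval $[-r_n(x),r_n(x)]$.

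Maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz, so $Q_n$ is $1$-Lipschitz. It is bounded by $1$ and vanishes outside the interior of $B_n$. Moreover, $Q_n(o_n+I_nz)=z$ for $z\in Z_n$. The balls $B_n$ are disjoint, so we may define
$$
S=\sum_nR_n\circ Q_n.
$$

**Step 3: $\pi_s^L(S)\le1$.** Let $b:\mathbb R\to\mathbb R$ be a $1$-Lipschitz function equal to $8n$ on $[10n-1,10n+1]$ for each $n$. Put $h_0(x)=b(\|x\|)$. If $h_n:\ell_\infty^{m_n}\to\mathbb R$ are $1$-Lipschitz and $h_n(0)=0$, then
$$
h=h_0+\sum_{n\ge1}h_n\circ Q_n
$$
is $1$-Lipschitz. Indeed, it is $1$-Lipschitz on each $B_n$, where $h_0$ is constant, and on the complement of the interiors of these balls. Every line segment splits into finitely many subsegments, each contained in one of these sets.

Let $s<\infty$ and fix a test in $V$. Let $\mathcal I_n$ index the pairs that meet $B_n$ and no other ball. Since $\pi_s^L(R_n)\le1$, we can choose $h_n$ with
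$$
\sum_{i\in\mathcal I_n}w_i\|Sx_i-Sy_i\|^s\le\sum_{i\in\mathcal I_n}w_i|h_nQ_nx_i-h_nQ_ny_i|^s.
$$
For real $\alpha,\beta$ we have $|\alpha|^s\le\frac12(|\beta+\alpha|^s+|\beta-\alpha|^s)$. So, after replacing $h_n$ by $-h_n$ if necessary, the right side is at most
$$
\sum_{i\in\mathcal I_n}w_i|h(x_i)-h(y_i)|^s.
$$

A pair meeting two different balls satisfies $\|Sx_i-Sy_i\|\le2<6\le|h(x_i)-h(y_i)|$. A pair meeting no ball has $Sx_i=Sy_i=0$. Summing over all pairs gives $[S]_s\le[h]_s$, so $\pi_s^L(S)\le1$.

For $s=\infty$, the same argument applied to a single pair, with exponent $1$, gives $\operatorname{Lip}S\le1$.

**Step 4: the identity.** Fix $p<s$ and a bounded linear $u$ on $E$. For $z\in Z_n$ we have $S(o_n+I_nz)=R_n(z)$. By (12) and (F1), for all large $n$,
$$
\pi_p^L(u|_{M_n})\le(1+\tfrac1n)^5\,\pi_p^L(uS).
$$
Let $n\to\infty$. By (F1) and (F3), $\pi_p(u)\le\pi_p^L(uS)$. The reverse inequality holds because $\operatorname{Lip}S\le1$. ∎

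## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** If $p\ge\min\{r,s\}$, the implication follows from (F1) and (F2). It remains to construct the examples for $r,s>1$.

Choose a positive sequence $(\alpha_j)\in\ell_r\setminus\bigcup_{p<r}\ell_p$, and let $u:\ell_\infty\to\ell_r$ be the associated diagonal operator. It is $r$-summing because $\|ux\|^r=\sum_j\alpha_j^r|x_j|^r$. Testing on the unit vectors shows that $u|_{c_0}$ is not $p$-summing for any $p<r$.

(a) Let $S:V\to c_0$ be given by Theorem 2, and take $T=u|_{c_0}$. Then $\pi_p^L(TS)=\pi_p(T)=\infty$ for every $p<\min\{r,s\}$.

(b) Let $\mu$ be a measure on $B$ that dominates this $S$ with exponent $s$, as in (F2). Let $\iota:V\to C(B)$ be the isometric embedding $(\iota x)(h)=h(x)$. Let $j:C(B)\to L_s(\mu)$ be the canonical map, which is linear and $s$-summing.

The map $j\iota x\mapsto Sx$ is well defined and $1$-Lipschitz. Extend it coordinatewise to a $1$-Lipschitz map $\Phi:L_s(\mu)\to\ell_\infty$. Then $u\Phi$ is Lipschitz $r$-summing, and
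$$
(u\Phi)\,j\,\iota=uS.
$$
By (a) and (F1), $(u\Phi)j$ is not Lipschitz $p$-summing for any $p<\min\{r,s\}$.

(c) Take $r=s=2$ and $V=\ell_2$ in (b). The closed linear span $\mathcal H$ of $j\iota(V)$ is a separable Hilbert space. It is infinite-dimensional, since otherwise $uS$ would be Lipschitz $1$-summing. The maps $j\iota:\ell_2\to\mathcal H$ and $u\Phi|_{\mathcal H}:\mathcal H\to\ell_2$ are the required pair. ∎

**Proof of Corollary 3.** Apply Theorem 2 to a separable infinite-dimensional closed subspace of $E$, and let $u$ be its identity. By (F4), $\pi_p^L(S)=\infty$ for every $p<s$, while $\pi_s^L(S)\le1$. ∎

## 7. Proof of Theorem 4

A *chain of length $n$* on a normed space $W$ is a sequence of maps $f_0=\mathrm{id}_W,f_1,\dots,f_n$ into normed spaces, all vanishing at $0$, such that $f_i=T_if_{i-1}$ for maps
$$
T_i:f_{i-1}(W)\to f_i(W),\qquad\pi_s^L(T_i)\le1.
$$
In particular, each $f_i$ is $1$-Lipschitz.

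**Claim.** *For all $1\le p<s$, $n\ge0$ and $C>0$, there is a chain of length $n$ with $\pi_p^L(f_n)>C$.*

For $n=0$, take $W=\ell_2$ and use (F3) and (F4).

Given a chain of length $n$ as in the claim, choose a finite $M\subset W$ and $\varepsilon\in(0,1)$ with
$$
\pi_p^L(f_n|_M)>(1+2\varepsilon)^{n+2}C.
$$
Apply Corollary 8(I). Put $\theta=\varepsilon/(2m)$, and take $\eta\le\theta^{n+1}/2$. For $0\le i\le n$ define injective maps on $\ell_\infty^m$ by
$$
F_i(x)=\big(f_i^\sharp(x)-f_i^\sharp(0),\ \theta^{i+1}x\big).
$$
The target of $F_i$ is the $\ell_1$-sum of the target space of $f_i$ and $\ell_\infty^m$. By (I) and (F5), $\pi_s^L(F_0)\le1+2\varepsilon$.

Let $i\ge1$, and give $\mathbb R^m$ the metric induced by $F_{i-1}$. The coordinates of $\theta^ix$ are $1$-Lipschitz for this metric. So are the functions (11) obtained by applying Lemma 7 to $f_{i-1}$ and $f_i$. Thus, with $\omega_s$ computed in this metric, every test satisfies
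$$
[F_i]_s\le\omega_s+(2\eta+\theta^{i+1})[\mathrm{id}_{\ell_\infty^m}]_s
\le\omega_s+2\theta^{i+1}\cdot m\theta^{-i}\omega_s=(1+\varepsilon)\omega_s.
$$
Hence $\pi_s^L(F_iF_{i-1}^{-1})\le1+\varepsilon$. It follows that
$$
\mathrm{id}_{\ell_\infty^m},\quad(1+2\varepsilon)^{-1}F_0,\quad\dots,\quad(1+2\varepsilon)^{-(n+1)}F_n
$$
is a chain of length $n+1$. By (I), its last map has Lipschitz $p$-summing norm greater than $C$. This proves the claim.

Now take exponents $1\le p_n<s$ increasing to $s$. For each $n\ge1$, apply the claim with $p=p_n$ and $C=n$, restrict to a finite set, and rescale. We obtain finite metric spaces of diameter at most $1$ and maps
$$
X_{n,0}\to X_{n,1}\to\dots\to X_{n,n}.
$$
Each map has $\pi_s^L\le1$, and their composition has $\pi_{p_n}^L>n$.

Let $X$ be the disjoint union of all the pieces $X_{n,i}$ and one further piece $\{*\}$. Put points of different pieces at distance $1$. Let $T:X\to X$ act by the maps above and send each $X_{n,n}$, and $*$ itself, to $*$. Then $T$ is $1$-Lipschitz.

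Fix a test in $X$. On each piece, choose a $1$-Lipschitz function with values in $[0,1]$ that attains the scalar supremum for the pairs contained in that piece. Together these functions form a $1$-Lipschitz function on $X$. So the pairs contained in a single piece contribute at most $\omega_s^s$ to $[T]_s^s$.

Next give the pieces independent uniform values in $\{0,1\}$. This defines a random $1$-Lipschitz function that separates each remaining pair with probability $1/2$. So the remaining pairs contribute at most $2\omega_s^s$. Hence $\pi_s^L(T)\le3^{1/s}$.

Finally, fix $k\ge1$ and $p<s$. For every $n\ge k$ with $p_n\ge p$,
$$
\pi_p^L(T^k)\ge\pi_{p_n}^L(T^n)>n.
$$
Therefore $\pi_p^L(T^k)=\infty$. ∎
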